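# Finite particle creation for confined quantum scalar fields in curved spacetime

Claude

*Autonomous unpublished manuscript*

### The sharp regularity threshold and its dependence on the dimension of the boundary

**Abstract.** We determine how regular in time a geometry must be for the Bogoliubov transformation of a confined scalar field between two static regions to be unitarily implementable. We work in $N\ge2$ spatial dimensions, with general lapse and shift and with no symmetry or smallness assumption. If the background has $r>3/2$ time derivatives and the boundary has box dimension $d$, the number of particles created in the octave at frequency $\lambda$ is $O(\lambda^{d+2-2r+\varepsilon})$. For every $N-1\le d<N$ the exponent is attained by a cosmological metric in a connected cavity. The two Fock representations are therefore guaranteed to be equivalent exactly when $r>1+d/2$. For Lipschitz cavities and closed universes the threshold is $(N+1)/2$. For arbitrary cavities, and for coefficients that are merely bounded in space, $r>1+N/2$ suffices. This proves, with optimal hypotheses, the unitary equivalence that Barbado, Báez-Camargo and Fuentes supported by a physical argument.

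## 1 Introduction

A quantum field on a changing geometry does not in general remain in its vacuum [1]. If the geometry is static at early and late times, the effect is described by a Bogoliubov transformation with coefficients $\alpha_{nm}$ and $\beta_{nm}$. By Shale's theorem [2], a bounded Bogoliubov transformation is implemented by a unitary scattering operator if and only if the mean number of created particles, $\sum_{n,m}|\beta_{nm}|^2$, is finite. Fields with reflecting boundaries are of particular interest, since particle creation by such boundaries can be observed in the laboratory [3].

Barbado, Báez-Camargo and Fuentes [4] derived a differential equation for the Bogoliubov transformation of a confined scalar field, with boundaries at rest in a synchronous gauge. Their second article [5] allows the boundaries to move in such a gauge. In both articles well-posedness is assumed and the solution is formal. For the finiteness of $\sum|\beta_{nm}|^2$, on which the interpretation as a scattering operator rests, the authors of [4] state that they have no proof. They argue that a regular metric can supply only a finite energy, without specifying the regularity.

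Rigorous results exist for smooth geometries. Wald and Dimock treated compactly supported perturbations of Minkowski spacetime [6,7], and closed universes are covered by the theory of Hadamard and adiabatic states [8–10]. For smooth Dirichlet boundaries, Contini and Strohmaier recently proved that the positive frequency condition propagates modulo smooth terms [11]. Hadamard states with Robin conditions are studied in [12].

The results at finite regularity that we know of concern special situations. They include ground states of ultrastatic metrics [13] and scale factors with a discontinuous derivative [14]. For rigid cavities, Friis, Lee and Louko found to first order that smooth accelerations are implementable, whereas a sudden onset in $3+1$ dimensions is not [15].

In this work we find the sharp condition for general inhomogeneous backgrounds, without perturbing in the amplitude. The condition depends on the boundary. Rough walls allow many modes to have almost the same frequency, so that a weak oscillation of the metric can resonate with all of them. For example, in $3+1$ dimensions there is a $C^2$ scale factor that creates finitely many particles in every Lipschitz cavity and infinitely many in a cavity with fractal walls.

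Several ingredients of the proof are borrowed. Smoothing the coefficients on a scale that depends on the frequency goes back to Colombini, De Giorgi and Spagnolo [16]. Our treatment of the smoothed problem is a quantitative relative of the frequency splitting in [11]. We also use geometrical optics [17], the transversality argument behind bilinear wave estimates [18], and an iteration of local energy and Poincaré inequalities as in [19]. The role of the box dimension, and examples built from cubes, are familiar from the remainder in Weyl's law [20–22].

Section 2 states the problem, and Sect. 3 states and interprets the results. Section 4 derives the upper bound from three properties of a smoothed background. Section 5 proves optimality, and Sect. 6 concludes. Appendix A collects consequences of the assumptions, and Appendices B–D prove the three properties.

## 2 Preliminaries

### 2.1 Statement of the problem

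Let $X$ be a closed smooth manifold of dimension $N\ge2$. A fixed auxiliary Riemannian metric defines distances, Sobolev norms and the measure $dx$. The cavity is a non-empty open set $\Sigma\subseteq X$. This includes closed universes, $\Sigma=X$, and all bounded open subsets of $\mathbb R^N$.

The spacetime is $M=\mathbb R\times\Sigma$, with metric $g$. The coordinates follow the walls, so moving walls are described by a shift. For a field of mass $m_0$ and curvature coupling $\xi$, put

$$G^{\alpha\beta}:=-\sqrt{-g}\,g^{\alpha\beta},\qquad V:=\sqrt{-g}\,(m_0^2+\xi R),\tag{1}$$

and write $\mu=G^{00}$, $b^i=G^{0i}$ and $a^{ij}=-G^{ij}$. The Klein-Gordon equation is

$$P\Phi:=\partial_\alpha(G^{\alpha\beta}\partial_\beta\Phi)+V\Phi=0.\tag{2}$$

From now on $V$ may be any real potential. We allow two kinds of boundary conditions.

a) *Dirichlet conditions, with $\Sigma$ arbitrary.* We set $\Gamma=H^1_0(\Sigma)$ and $\gamma=0$.

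b) *Neumann, Robin or mixed conditions, with $\Sigma$ Lipschitz.* Here $\Gamma$ consists of the functions in $H^1(\Sigma)$ whose trace vanishes on the Dirichlet part, if there is one. The real function $\gamma(t,x)$ is the Robin parameter times the volume density of $\partial M$, and may depend on time.

We call $\mathbf G=(G,V,\gamma)$ the background. Its $\mathcal C^l$ norm at a given time is the supremum of $|\gamma|$ and of the spatial derivatives of $G$ and $V$ up to order $l$. We impose three conditions.

**A.** For every $\delta\le1$, the boundary $\partial\Sigma$ can be covered by $C\delta^{-d}$ balls of radius $\delta$. Here $N-1\le d\le N$.

**B.** The slices are uniformly spacelike and $\partial_t$ is uniformly timelike, that is, $\mu\ge c$ and $a\ge c$ for some $c>0$. For $t\le-T$ and for $t\ge T$ the background is time independent, with $b=0$ and with strictly positive squared frequencies.

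**C.** For each $l$, the background is bounded and Lipschitz in time with values in $\mathcal C^l$, and

$$\|\Delta_\tau^p\mathbf G\|_{L^2(\mathbb R;\mathcal C^l)}\le C_l|\tau|^r,\qquad|\tau|\le1.\tag{3}$$

Here $\Delta_\tau$ is the finite difference in time and $p>r$ is an integer. If $d=N$, we require this only for $l=0$, with bounded measurable coefficients.

Condition A holds with $d=N-1$ for Lipschitz or empty boundaries, and with $d=N$ for every cavity. Equation (3) defines the Besov class $B^r_{2,\infty}$ in time. It is satisfied by backgrounds of Sobolev class $H^r$ or Hölder class $C^r$ in time. The potential and the Robin parameter need not be positive.

### 2.2 Space of solutions and conserved form

Define the energy norm by $\|w(t)\|_E^2=\|w(t)\|_{H^1}^2+\|\partial_tw(t)\|_{L^2}^2$. Define also the bilinear forms

$$\begin{aligned}\ell_t(v,w)&:=\int_\Sigma(G^{\alpha\beta}\partial_\alpha v\,\partial_\beta w-Vvw)\,dx-\int_{\partial\Sigma}\gamma vw\,dS,\\ \Pi_t(v,w)&:=\int_\Sigma G^{0\beta}\partial_\beta v\;w\,dx.\end{aligned}\tag{4}$$

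A solution is a $\Gamma$-valued function $v$ of locally bounded energy such that $\int\ell_t(v,w)\,dt=0$ for all $w$ of the same class with compact support in time. Existence and uniqueness are proved in Appendix B.

Multiplying $w$ by a test function of time gives

$$\frac d{dt}\Pi_t(v,w)=\ell_t(v,w).\tag{5}$$

Hence, for two solutions,

$$\sigma(v,u):=\Pi_t(v,u)-\Pi_t(u,v)\tag{6}$$

is conserved. The Klein-Gordon product is $\langle v,u\rangle=i\sigma(v,u^*)$.

## 3 The Bogoliubov transformation

### 3.1 Bases of modes

Each static region has a basis of real spatial eigenfunctions $\psi_n$, which give the modes

$$\psi_n(x)e^{-i\omega_nt},\qquad\int_\Sigma\mu\,\psi_n\psi_m\,dx=\frac{\delta_{nm}}{2\omega_n}.\tag{7}$$

Let $\Phi^{\rm in}_n$ and $\Phi^{\rm out}_n$ be the global solutions that take this form in the past and in the future, respectively. With the conventions of [4],

$$\alpha_{nm}=\langle\Phi_n^{\rm out},\Phi_m^{\rm in}\rangle,\qquad\beta_{nm}=-i\sigma(\Phi_n^{\rm out},\Phi_m^{\rm in}).\tag{8}$$

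In the settings of [4,5], these are the coefficients that their differential equations compute between the two static regions. Definition (8) needs neither a synchronous gauge nor differentiable instantaneous eigenfunctions, so it is unaffected by level crossings. Appendix B shows that it gives a bounded Bogoliubov transformation.

### 3.2 Number of created particles

The contribution of one octave to the particle number is

$$\mathcal N(\lambda):=\sum_{\lambda\le\max(\omega_n^{\rm out},\,\omega_m^{\rm in})<2\lambda}|\beta_{nm}|^2.\tag{9}$$

Our main results are the following two bounds.

**Theorem 1.** *Assume conditions A–C with $r>3/2$. For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that*

$$\mathcal N(\lambda)\le C_\varepsilon\,\lambda^{d+2-2r+\varepsilon},\qquad\lambda\ge1.\tag{10}$$

**Theorem 2.** *Let $N-1\le d<N$ and $r>1$. There are a connected Dirichlet cavity in $\mathbb R^N$ and a flat FLRW metric, satisfying A–C, for which the massless minimally coupled field has*

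$$\limsup_{\lambda\to\infty}\lambda^{2r-2-d}\,\mathcal N(\lambda)>0.\tag{11}$$

*The scale factor belongs to the Hölder-Zygmund class of order $r$. If $d=N-1$, any cavity satisfying A may be used.*

### 3.3 Physical interpretation

Summing (10) over octaves gives a finite particle number when

$$\boxed{\;r>1+\frac d2\;}\tag{12}$$

The in and out Fock representations are then unitarily equivalent. If $d<N$ and $1<r\le1+d/2$, the sum diverges for the examples of Theorem 2. Thus (12) is necessary and sufficient for equivalence to hold throughout the class A–C.

The same reasoning applies to the created energy $\sum\omega_n^{\rm out}|\beta_{nm}|^2$, and gives the following thresholds.

| Cavity | Finite particle number | Finite energy |
|---|---|---|
| Lipschitz or no boundary | $r>(N+1)/2$ | $r>(N+2)/2$ |
| Boundary of dimension $d<N$ | $r>(d+2)/2$ | $r>(d+3)/2$ |
| Arbitrary, with coefficients merely bounded in space | $r>(N+2)/2$ | $r>(N+3)/2$ |

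In the first two rows the conclusion can fail at equality. The numbers in the last row cannot be lowered, as one sees by letting $d\to N$ in Theorem 2.

For a background that is smooth in time, $\mathcal N(\lambda)$ decays faster than any power in every cavity. This confirms the energy argument of [4] in the smooth case. That argument needs more than continuous curvature, however. For $N=3$, a scale factor of class $C^{2,1/2}$ can create an infinite energy in a cubical box.

## 4 Smoothed backgrounds and resonances

We now prove Theorem 1. It suffices to consider large $\lambda$ and small $\varepsilon$. The symbol $\lesssim$ allows constants that depend on the background, on $\varepsilon$ and on orders of differentiation, but not on $\lambda$ or on the solutions. Times are restricted to $|t|\le T+3$.

Put $\nu=\lambda^{1-\varepsilon}$. In Appendix A we split

$$\mathbf G=\tilde{\mathbf G}+\rho,\qquad\rho=\partial_t\zeta,$$

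where $\tilde{\mathbf G}$ is smooth in time and $\rho,\zeta$ vanish for $|t|\ge T+1$. In each spatial norm of condition C,

$$\nu\|\zeta\|_{L^2_t}+\|\rho\|_{L^2_t}+\nu^{-1}\|\partial_t\rho\|_{L^2_t}\lesssim\nu^{-r},\tag{13}$$

$$\|\partial_t^j\tilde{\mathbf G}\|_{L^\infty_t}\lesssim\nu^{j-1}\quad(j\ge1),\qquad\|\partial_t^2\tilde{\mathbf G}\|_{L^2_t}\lesssim\nu^{1/2}.\tag{14}$$

A tilde on $P,\ell,\Pi$ or $\sigma$ refers to the coefficients $\tilde{\mathbf G}$, and a superscript $\rho$ refers to the coefficients $\rho$.

Let $\mathcal U$ be the span of the $\Phi_m^{\rm in}$ with $\lambda\le\omega_m^{\rm in}<2\lambda$. Let $\mathcal V$ be the span of the $\Phi_n^{\rm out}$ with $\omega_n^{\rm out}<2\lambda$. Both have dimension $\lesssim\lambda^N$ by Appendix A. We give them the norms $\|\sum c_n\Phi_n\|^2=\sum\omega_n|c_n|^2$, which are equivalent to the energy norm in the corresponding static region. The Hilbert-Schmidt (HS) norm of a bilinear form is that of its matrix in orthonormal bases.

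For $u\in\mathcal U$, let $\tilde u$ be the solution on the smoothed background that equals $u$ in the far past. For $v\in\mathcal V$, define $\tilde v$ in the same way from the far future. These solutions have three properties.

**I.** For every $j\ge0$,

$$\|\partial_t^j\tilde u(t)\|_E\lesssim\lambda^j\|u\|,\qquad\|u(t)-\tilde u(t)\|_E\lesssim\lambda\nu^{-r}\|u\|,\tag{15}$$

and the same holds for $v$.

**II.** The smoothed background creates a negligible number of particles at frequency $\lambda$. For every $j$,

$$|\tilde\sigma(\tilde v,\tilde u)|\lesssim\lambda^{-j}\|v\|\|u\|.\tag{16}$$

**III.** The resonant term $J(v,u):=\int\ell^\rho_t(\tilde v,\tilde u)\,dt$ satisfies

$$\|J\|_{\rm HS}\lesssim\lambda^{d/2+1}\nu^{-r-1}\log^2\lambda.\tag{17}$$

They are proved in Appendices B, C and D, respectively.

By (5), the derivative of $\Pi_t(v,\tilde u)-\tilde\Pi_t(\tilde u,v)$ is $\ell^\rho_t(v,\tilde u)$. This quantity equals $\sigma(v,u)$ in the far past and $\tilde\sigma(\tilde v,\tilde u)$ in the far future. We obtain the exact identity

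$$\sigma(v,u)=\tilde\sigma(\tilde v,\tilde u)-J(v,u)-\int\ell_t^\rho(v-\tilde v,\tilde u)\,dt.\tag{18}$$

By (13) and (15), the last term is $O(\lambda\nu^{-2r}\|v\|\|u\|)$. On this block of modes, therefore,

$$\beta_{nm}=i\int\ell^\rho_t(\tilde\Phi_n^{\rm out},\tilde\Phi_m^{\rm in})\,dt+\mathcal E_{nm},\qquad\|\mathcal E\|_{\rm op}\lesssim\lambda^2\nu^{-2r}.\tag{19}$$

This resonance formula requires no smallness of the change in the metric. Only the rapidly varying part $\rho$ is treated to first order.

The rank of $\mathcal E$ is $\lesssim\lambda^N$. Using (17), we get

$$\Big(\sum_{\rm block}|\beta_{nm}|^2\Big)^{1/2}\lesssim\lambda^{d/2+2}\nu^{-r-1}\log^2\lambda+\lambda^{N/2+2}\nu^{-2r}\lesssim\lambda^{d/2+1-r+3r\varepsilon}.\tag{20}$$

The last step uses $r>3/2\ge1+(N-d)/2$. The remaining terms of (9) are covered by reversing time, which exchanges in and out. Squaring and renaming $\varepsilon$ proves Theorem 1. ∎

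## 5 Application to cosmological particle creation

We turn to Theorem 2. Take a static background $\mathbf G_0$ with the following property. For arbitrarily large $\lambda$,

$$\#\{n:|\omega_n-\lambda|\le1\}\ge c\lambda^d.\tag{21}$$

For $d=N-1$, every cavity has this property. Indeed, the min-max principle with test functions supported in a small cube gives $\#\{\omega_n\le\lambda\}\gtrsim\lambda^N$ for large $\lambda$, and (21) follows by counting unit intervals. The case $d>N-1$ is treated in Subsect. 5.1.

Set $\mathbf G=e^{2f(t)}\mathbf G_0$, with $f$ compactly supported. If $\mathbf G_0$ is flat and $V=\gamma=0$, this is an FLRW metric in conformal time with scale factor $e^{2f/(N-1)}$. In cosmic time it is synchronous with static walls, so it belongs to the setting of [4].

The modes separate as $\psi_n(x)y(t)$, with $\ddot y+2\dot f\dot y+\omega^2y=0$ and $\omega=\omega_n$. Write

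$$e^fy=c_+e^{-i\omega t}+c_-e^{i\omega t},\qquad e^f\dot y=-i\omega(c_+e^{-i\omega t}-c_-e^{i\omega t}).$$

Then

$$\dot c_\pm=\dot f\,e^{\pm2i\omega t}c_\mp.\tag{22}$$

For the initial values $(c_+,c_-)=(1,0)$ we have $|\beta_{nn}|=|c_-(\infty)|$.

Fix a smooth $\chi\ge0$ supported in $[-1/4,1/4]$, with integral one. Put

$$f=\sum_jf_j,\qquad f_j(t)=\lambda_j^{-r}\chi(t)\sin(2\lambda_jt),\tag{23}$$

where the $\lambda_j$ satisfy (21) and $\lambda_{j+1}\ge2\lambda_j$. This lacunary series is in the Hölder-Zygmund class of order $r$, and so is $e^{2f}$. Condition C follows.

We choose the $\lambda_j$ inductively. Suppose that the smooth function $f_{<j}=\sum_{i<j}f_i$ is fixed. One integration by parts shows that its propagator in (22) is $1+O(\omega^{-1})$, uniformly in time. Its final off-diagonal entries decay faster than any power of $\omega$. This is property II, whose proof also applies to a fixed smooth background.

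Now add $f_j$, for which $\|\dot f_j\|_{L^1}\lesssim\lambda_j^{1-r}$. For $|\omega-\lambda_j|\le1$, the Dyson series about the previous propagator gives

$$\begin{aligned}c_-(\infty)&=\int\dot f_je^{-2i\omega t}dt+O(\lambda_j^{-r}+\lambda_j^{2-2r})\\&=\lambda_j^{1-r}\Big[\int\chi(t)e^{2i(\lambda_j-\omega)t}dt+o(1)\Big].\end{aligned}\tag{24}$$

The last integral has real part at least $\cos(1/2)>3/4$. Hence $|c_-(\infty)|\ge\frac34\lambda_j^{1-r}$ if $\lambda_j$ is large enough.

By Gronwall's inequality, all later terms of (23) together change $c_-(\infty)$ by $O(\lambda_{j+1}^{1-r})$, uniformly in $\omega$. Choose $\lambda_{j+1}$ so large that this change is at most $\frac14\lambda_j^{1-r}$. Each mode counted in (21) then has $|\beta_{nn}|\ge\frac12\lambda_j^{1-r}$. Consequently

$$\mathcal N(\lambda_j-1)\ge\tfrac c4\,\lambda_j^{d+2-2r},$$

which is (11).

### 5.1 A concrete example

For $N-1<d<N$ it remains to construct a connected cavity satisfying both condition A and (21). Define

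$$L_j=2^{-j},\qquad D_j=L_j\lceil L_j^{N-1-d}\rceil\asymp L_j^{N-d},\qquad D=\sum_{j\ge1}D_j.$$

Cut the box $(0,D)\times(0,1)^{N-1}$ into consecutive slabs of thickness $D_j$. Divide slab $j$ into $n_j\asymp L_j^{-d}$ cubes of side $L_j$. Make all their faces Dirichlet walls, except for a small open window between each pair of cubes that share part of a face. The resulting set $\Sigma$ is open and connected.

To check condition A at scale $\delta$, note that the walls of the slabs with $L_j\ge\delta$ are covered by

$$\lesssim\sum_{L_j\ge\delta}n_j(L_j/\delta)^{N-1}\lesssim\delta^{-d}$$

balls. The other slabs have total thickness $\lesssim\delta^{N-d}$, so they too are covered by $\lesssim\delta^{-d}$ balls.

The Dirichlet ground states of the cubes in slab $j$ have frequency $\Omega_j=\pi\sqrt N/L_j$. Extended by zero, they span a subspace of $H^1_0(\Sigma)$ of dimension $n_j$. Let $h$ be in this subspace and $w\in H_0^1(\Sigma)$. Green's formula on each cube leaves only integrals over the windows. If the windows of these cubes have total area $S_j$, the trace inequality gives

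$$\Big|\int(\nabla h\cdot\nabla w-\Omega_j^2hw)\,dx\Big|\le C_jS_j^{1/2}\|h\|_{L^2}\|\nabla w\|_{L^2}.\tag{25}$$

The constant $C_j$ does not depend on the windows, because $w$ also belongs to $H^1_0$ of the box. Choose the windows so that $C_jS_j^{1/2}\le1/2$ for all $j$.

Let $h_n$ be the coefficients of $h$ in an $L^2$-orthonormal eigenbasis of $\Sigma$. Taking the supremum over $w$ in (25) yields

$$\sum_n(\omega_n-\Omega_j)^2|h_n|^2\le\sum_n\frac{(\omega_n^2-\Omega_j^2)^2}{\omega_n^2}|h_n|^2\le\frac14\|h\|^2_{L^2}.$$

Thus no non-zero $h$ is orthogonal to all the eigenfunctions with $|\omega_n-\Omega_j|\le1$. There are therefore at least $n_j\asymp\Omega_j^d$ such eigenfunctions. This proves (21) and completes the proof of Theorem 2. ∎

For $N=3$, $d=5/2$ and $r=9/4$, we obtain the example announced in the Introduction. The scale factor is of class $C^{2,1/4}$ and creates infinitely many particles in this cavity. By Theorem 1, it creates finitely many in every Lipschitz Dirichlet cavity.

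## 6 Summary and conclusions

The Bogoliubov transformation of a confined scalar field is unitarily implementable when the background has more than $1+d/2$ time derivatives, where $d$ is the box dimension of the boundary. For $d<N$ this condition is optimal, including the strict inequality. The result needs no synchronous gauge, and it allows moving walls and time-dependent Robin parameters. For computations, (19) gives the high-frequency coefficients with a controlled remainder, and (10) bounds the number of particles above a frequency cutoff.

The result has the following limits.

- We have not treated $N=1$, the endpoint $r=1+N/2$ for $d=N$, or the endpoints within the smaller Sobolev classes $H^r$.
- For $\xi\ne0$, condition C also concerns the curvature in $V$. It holds if the metric has $r+2$ time derivatives.
- For moving walls, condition C concerns the metric in comoving coordinates, which contains the wall velocity.

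We do not claim that the threshold is optimal for the metric alone when $\xi\neq0$, or within the narrower class of walls moving in a fixed smooth geometry.

## Appendix A: Consequences of the conditions

**Smoothing.** Subtract from $\mathbf G$ a smooth interpolation between its two static values. By the Littlewood-Paley description of vector-valued Besov spaces [23], the remainder is $\sum_{j\ge0}\mathbf G_j$. Here $\mathbf G_j$ has time frequencies $\lesssim2^j$ and $\|\mathbf G_j\|_{L^2_t}\lesssim2^{-jr}$.

Choose $\kappa\in C_c^\infty(-1,1)$ with integral one and vanishing moments of orders $1,\dots,p+1$. The Dirac mass minus $\kappa$ is the derivative of a bounded function $K$, supported in $(-1,1)$, with vanishing moments of orders $0,\dots,p$. Set

$$\tilde{\mathbf G}=\nu\kappa(\nu\,\cdot)*\mathbf G,\qquad\zeta=K(\nu\,\cdot)*\mathbf G.$$

By Taylor's formula, $\mathbf G_j$ contributes $\lesssim2^{-jr}\min\{1,(2^j/\nu)^p\}$ to the norms of $\rho$ and $\nu\zeta$. Its contribution to $\partial_t\rho$ has an extra factor $2^j$. The smooth interpolation obeys the same bounds as $\mathbf G_0$. Summation gives (13).

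The first bound in (14) follows from the Lipschitz property. The second follows from $\sum_j2^{-jr}\min(2^j,\nu)^2\lesssim\nu^{1/2}$. Finally, $\|\rho\|_{L^\infty_t}\lesssim\nu^{-1}$, so $\tilde\mu$ and $\tilde a$ are uniformly positive for large $\lambda$.

**Counting.** For both kinds of boundary conditions there is a bounded linear extension $\Gamma\to H^1(X)$. Suppose that $Y\subseteq\Sigma$ is covered by $n$ balls of radius $s$ with bounded overlap. Require the extension of $h$ to have zero mean on each ball. Poincaré's inequality then gives

$$\|h\|_{L^2(Y)}\lesssim s\|h\|_{H^1}\tag{A.1}$$

on a subspace of $\Gamma$ of codimension at most $n$.

Taking $Y=\Sigma$ shows that the $n$th singular value of the inclusion $\Gamma\to L^2$ is $\lesssim n^{-1/N}$. Hence $\omega_n\gtrsim n^{1/N}$ in both static regions.

## Appendix B: Existence of solutions and energy estimates

Consider $Pw=F_0+F_1$, where $F_0$ takes values in $L^2$ and $F_1$ in the dual space $\Gamma'$. We use the Galerkin method [24], with the static eigenfunctions as a basis.

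Pair the equation with $\partial_tw^*$ and take real parts. The two terms containing $b\cdot\nabla\partial_tw$ or its conjugate cancel. Adding a multiple of $\|w\|_{L^2}^2$ makes the energy coercive, because in case b)

$$\|h\|^2_{L^2(\partial\Sigma)}\lesssim\|h\|_{L^2}\|h\|_{H^1}.\tag{B.1}$$

Integrate the term containing $F_1$ by parts in time. If $F_1(t_0)=0$, Gronwall's inequality gives

$$\|w(t)\|_E\lesssim\|w(t_0)\|_E+\Big|\int_{t_0}^t\big(\|F_0\|_{L^2}+\|\partial_tF_1\|_{\Gamma'}\big)dt'\Big|.\tag{B.2}$$

The constant involves only the ellipticity bounds and the suprema of $\mathbf G$ and $\partial_t\mathbf G$. Weak limits of the approximations are solutions satisfying (B.2).

For uniqueness, let $u$ be a solution that vanishes in the far past. Given $F_0\in C_c^\infty(\mathbb R;L^2)$, solve $Pw=F_0$ with $w=0$ in the far future. Identity (5), with the source included, gives $\iint F_0u=0$. Hence $u=0$. The argument also works with time reversed.

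By (B.2), the Bogoliubov transformation and its inverse are bounded between the spaces of mode coefficients with weights $\omega_n$. Conservation of $\sigma$ and duality give the same for the weights $\omega_n^{-1}$. Interpolation gives boundedness on $\ell^2$, as Shale's theorem requires.

**Proof of property I.** Differentiate the smoothed Galerkin equation $j$ times. Among the terms where a derivative falls on a coefficient, put those coming from $\partial_t(\tilde G^{0\beta}\partial_\beta\tilde u)$ into $F_0$, and the others into $F_1$. With $E_j=\|\partial_t^j\tilde u\|_E$, equation (14) gives

$$\|F_0\|_{L^2}+\|\partial_tF_1\|_{\Gamma'}\lesssim\sum_{i=0}^j\nu^iE_{j-i}.\tag{B.3}$$

In the far past $E_j\lesssim\lambda^j\|u\|$, once the Galerkin space contains the modes of $u$. Since $\nu\le\lambda$, induction and Gronwall's inequality prove the first bound in (15).

Next, $P(u-\tilde u)=-P^\rho\tilde u$. Splitting the source in the same way, we obtain

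$$\|u-\tilde u\|_E\lesssim\big(\|\partial_t\rho\|_{L^1_t}+\lambda\|\rho\|_{L^1_t}\big)\|u\|\lesssim\lambda\nu^{-r}\|u\|.$$

For $v$ the proof runs backwards in time. ∎

## Appendix C: Particle creation on the smoothed background

Choose an even $\eta\in C_c^\infty(-1,1)$ with $\eta(0)=1$ and non-negative Fourier transform. Define the localised Hilbert transform

$$\mathcal Hw(t)={\rm p.v.}\int\frac{\eta(s)}{i\pi s}\,w(t-s)\,ds.$$

It multiplies $e^{-i\omega t}$ by

$$q(\omega)=\frac1\pi\int\eta(s)\frac{\sin\omega s}s\,ds.$$

The function $q$ is odd and non-decreasing, and $1-q(\omega)$ decays faster than any power as $\omega\to+\infty$. We write $qu$ and $qv$ for the result of multiplying the static mode coefficients by $q(\omega_n)$.

Let $F:=\tilde P\mathcal H\tilde v=[\tilde P,\mathcal H]\tilde v$. Since $\mathcal H$ commutes with derivatives, $F$ is obtained from $\tilde P\tilde v$ by replacing the coefficients with the integral kernel

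$$\frac{\eta(t-t')}{i\pi}\,\frac{\tilde{\mathbf G}(t)-\tilde{\mathbf G}(t')}{t-t'}.\tag{C.1}$$

This kernel vanishes for $|t|\ge T+2$. The quotient is an average of $\partial_t\tilde{\mathbf G}$, so the $j$th time derivative of (C.1) is $O(\nu^j)$. Allowing for the outer time derivative in $\tilde P$, we get

$$\|\partial_t^jF\|_{\Gamma'}\lesssim\nu^{j+1}\|v\|.$$

Solve $\tilde Pw=F$ with $w=0$ in the far future. Equations (B.2) and (B.3) give

$$\|\partial_t^jw\|_E\lesssim\nu^{j+2}\|v\|.\tag{C.2}$$

The function $\mathcal H\tilde v-w$ solves the homogeneous smoothed equation and equals $qv$ in the far future. It is therefore $\widetilde{qv}$.

Pair it with $\tilde u$ in the far past. There $\sigma$ pairs opposite frequencies, and $q$ is odd, so

$$\tilde\sigma(\widetilde{qv},\tilde u)+\tilde\sigma(\tilde v,\widetilde{qu})=-\sigma(w,u)\big|_{\rm past}.\tag{C.3}$$

In that region $w$ solves the static equation. Thus $|\sigma(w,u)|=|\sigma(\partial_t^jw,\partial_t^{-j}u)|$, where $\partial_t^{-1}$ divides each mode of $u$ by $-i\omega_m$. Since $\omega_m\ge\lambda$, equation (C.2) bounds the right side of (C.3) by a multiple of

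$$\nu^2(\nu/\lambda)^j\|v\|\|u\|.$$

As $\nu/\lambda=\lambda^{-\varepsilon}$ and $j$ is arbitrary, this is smaller than any power of $\lambda$. The same is true of $\|qu-u\|/\|u\|$. We have proved (16) with $(1+q)v$ in place of $v$. The inverse of $1+q$ on $\mathcal V$ has norm at most one, so property II follows. ∎

## Appendix D: Calculation of the resonant term

Equations (13) and (15) give $\|J\|_{\rm op}\lesssim\nu^{-r}$, and hence $\|J\|_{\rm HS}\lesssim\lambda^{N/2}\nu^{-r}$. This proves property III for $d=N$ without any spatial derivatives. From now on $d<N$.

We write $\partial$ for the spacetime gradient. We repeatedly use that a form $\int(Sv)(S'u)$ has HS norm at most $\|S\|_{\rm op}\|S'\|_{\rm HS}$.

### D.1 Decomposition

By Appendix A, the map $u\mapsto\tilde u(t)\in L^2$ has squared HS norm

$$\lesssim\sum_{n\lesssim\lambda^N}n^{-2/N}\lesssim\lambda^{N-1}\le\lambda^d.$$

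The potential term of $J$ therefore satisfies (17).

Fix $R_0$ such that $R_0-2$ exceeds all characteristic speeds, and fix a small dyadic number $\delta_0$. A Whitney decomposition gives a partition of unity $1=\theta_0+\sum_B\theta_B$ on $\Sigma$ with the following properties.

- The function $\theta_0$ is supported in the layer $Y=\{x\in\Sigma:{\rm dist}(x,\partial\Sigma)\le C_0/\lambda\}$.
- Each $\theta_B$ is supported in a ball $B$ of dyadic radius $\delta\in[\lambda^{-1},\delta_0]$, and $|\nabla^l\theta_B|\lesssim\delta^{-l}$.
- The concentric balls $B^*$ of radius $3R_0\delta$ lie in $\Sigma$, and have bounded overlap for each $\delta$.
- Balls with $\delta<\delta_0$ lie within $O(\delta)$ of the boundary.

By condition A, there are $\lesssim\delta^{-d}$ balls of each radius. If there is no boundary, only $\delta=\delta_0$ occurs.

### D.2 The boundary layer

Fix $t$ and define

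$$\mathcal Tu:=\big(\partial\tilde u(t)|_Y,\ \tilde u(t)|_{\partial\Sigma}\big),$$

with $L^2$ norms. The second component is omitted in case a). The operator norm of $\mathcal T$ is $O(1)$. We claim that

$$\|\mathcal T\|_{\rm HS}\lesssim\lambda^{d/2}.\tag{D.1}$$

For $0\le i\le2N$, take a Lipschitz cutoff $0\le\chi_i\le1$ with $|\nabla\chi_i|\le\lambda$. Let it equal one up to distance $(C_0+i)/\lambda$ from the boundary, and vanish beyond $(C_0+i+1)/\lambda$. Put

$$u_j=\lambda^{-j}\partial_t^j\tilde u(t),\qquad M_i=\sum_{j\le2i+1}\|\chi_iu_j\|_{H^1}.$$

Let $\lambda^{-2}\le s\le\lambda^{-1}$. The support of $\chi_{2N}$ is covered by $\lesssim\lambda^d(\lambda s)^{-N}$ balls of radius $s$. Hence there is a subspace of $\mathcal U$, of codimension $\lesssim\lambda^d(\lambda s)^{-N}$, on which all $u_j$ and $\chi_iu_j$ with $j\le4N+1$ satisfy (A.1) on that support. On this subspace (15) gives $M_{2N}\lesssim\|u\|$.

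For $i<2N$ and $j\le2i+1$, test the equation $\lambda^{-j}\partial_t^j(\tilde P\tilde u)=0$ at time $t$ against $\chi_i^2u_j^*\in\Gamma$. The leading term controls $\|\chi_i\nabla u_j\|^2_{L^2}$. The other terms involve only the $u_l$ with $l\le j+2$, on a set where $\chi_{i+1}=1$. Up to constants, they are bounded as follows.

| Origin of the term | Bound |
|---|---|
| $\tilde\mu$ or $\tilde V$ | $(\lambda s)^2M_{i+1}^2$ |
| $\tilde b$, or $\tilde a$ with a derivative of the cutoff | $\lambda s\,M_{i+1}^2$ |
| A time derivative of $\tilde a$, using (14) | $\lambda^{-1}M_{i+1}^2$ |
| $\tilde\gamma$, using (B.1) | $s\,M_{i+1}^2$ |

It follows that $M_i^2\lesssim\lambda s\,M_{i+1}^2$. After $2N$ steps,

$$\|\mathcal Tu\|\lesssim M_0\lesssim(\lambda s)^N\|u\|.$$

Now vary $s$, recalling that $\dim\mathcal U\lesssim\lambda^N$. The min-max principle bounds the $n$th singular value of $\mathcal T$ by $C\min(1,\lambda^d/n)$. This proves (D.1).

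The Robin term of $J$ and the term containing $\theta_0$ therefore have HS norm $\lesssim\lambda^{d/2}\nu^{-r}$, which is within (17).

### D.3 A model problem without boundary

Let $P$ be an operator of the form (2) with smooth coefficients on $[-1,1]\times\mathbb R^N$. Let $G_0$ be a constant matrix obeying our upper and lower bounds on $G$. Suppose that, for some $\Lambda\ge1$ and every $l$,

$$\begin{gathered}\sup_t\big(\|G-G_0\|_{C^l}+\|\partial_tG\|_{C^l}+\|V\|_{C^l}\big)\le C_l\delta_0,\\ \int_{-1}^1\|\partial_t^2G\|_{C^l}\,dt\le C_l\Lambda^{1/2}.\end{gathered}\tag{D.2}$$

Write $\langle k\rangle=(1+|k|^2)^{1/2}$. Give the solution with data $(h_0,h_1)$ at $t=0$ the squared norm

$$\int\langle k/\Lambda\rangle^{2N}\big(\langle k\rangle^2|\hat h_0|^2+|\hat h_1|^2\big)\,dk.\tag{D.3}$$

Let $\zeta$ be supported in $(-1,1)\times B_1$, where $B_1$ is the unit ball. With $z=(t,x)$, define

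$$J_0(v,u)=\int\partial_t\zeta^{\alpha\beta}\,\partial_\alpha v\,\partial_\beta u\,dz.$$

We prove that, if $\delta_0$ is small enough,

$$\|J_0\|_{\rm HS}\lesssim\Lambda^{(N-1)/2}\log(2+\Lambda)\,\big(\|\partial_t\zeta\|+\Lambda\|\zeta\|\big),\tag{D.4}$$

where the norms on the right are those of $L^2_tC^{N+1}_x$.

**Geometrical optics.** The characteristic roots are

$$\tau_\pm(z,k)=\frac{-b\cdot k\pm\sqrt{(b\cdot k)^2+\mu\,a(k,k)}}\mu.$$

Let $\tau_\pm^0$ be those of $G_0$. For small $\delta_0$, the method of characteristics solves

$$\partial_t\varphi_\pm=\tau_\pm(z,\nabla_x\varphi_\pm),\qquad\varphi_\pm|_{t=0}=x\cdot k,$$

on $|t|\le1$. The difference $\varphi_\pm-x\cdot k-t\tau_\pm^0(k)$ and its first time derivative are symbols of order one and size $O(\delta_0)$. Also $\varphi_-(z,k)=-\varphi_+(z,-k)$.

For $j=0,1$, solve the transport equations

$$2G^{\alpha\beta}\partial_\alpha\varphi_\pm\,\partial_\beta A^j_\pm+\partial_\alpha(G^{\alpha\beta}\partial_\beta\varphi_\pm)A^j_\pm=0$$

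with initial values $A^0_\pm=\mp\tau_\mp/(\tau_+-\tau_-)$ and $A^1_\pm=\mp i/(\tau_+-\tau_-)$. Their coefficients contain at most one time derivative of $G$. Thus $A_\pm^j$ and $\partial_tA_\pm^j$ are uniformly symbols of order $-j$. Moreover $P(e^{i\varphi_\pm}A_\pm^j)=e^{i\varphi_\pm}PA_\pm^j$, and (D.2) gives

$$\int\sup_x|PA_\pm^j|\,dt\lesssim\Lambda^{1/2}|k|^{-j}.$$

Let $\chi_\infty(k)$ be smooth, zero for $|k|\le1$ and one for $|k|\ge2$. Approximate $u$ by

$$u_W=(2\pi)^{-N}\sum_{\pm,j}\int\chi_\infty\,e^{i\varphi_\pm}A^j_\pm\,\hat h_j\,dk.$$

On $B_1$, write $\partial u=\mathcal Wu+\mathcal Ru$, where $\mathcal Wu$ is the part of $\partial u_W$ in which the derivative falls on the exponential.

At each time, $\mathcal W$ is a Fourier integral operator of order zero in the data normalised by (D.3), and $\nabla_x\nabla_k\varphi_\pm$ is close to the identity. Such operators are bounded into $L^2(B_1)$ [25, Ch. IX].

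The remainder $\mathcal R$ has three sources: the terms with $\partial A_\pm^j$, the error in the initial data, and $Pu_W$. The error in the data consists of the frequencies $|k|\le2$ and the terms with $\partial_tA_\pm^j$. As functions of $(x,k)$, the kernels of all three, acting on the normalised data, are bounded by

$$C\Lambda^{1/2}\langle k\rangle^{-1}\langle k/\Lambda\rangle^{-N}.$$

For $Pu_W$, the factor $\Lambda^{1/2}$ is replaced by a function of time whose integral is $\lesssim\Lambda^{1/2}$. Only $|x|\le R_0$ matters, by finite propagation speed. The HS norm of an integral operator is the $L^2$ norm of its kernel. The local energy inequality therefore gives

$$\sup_t\|\mathcal R(t)\|_{\rm HS}^2\lesssim\Lambda\int\frac{dk}{\langle k\rangle^2\langle k/\Lambda\rangle^{2N}}\lesssim\Lambda^{N-1}\log(2+\Lambda).$$

Since $\partial v\,\partial u-\mathcal Wv\,\mathcal Wu=\mathcal Rv\,\partial u+\mathcal Wv\,\mathcal Ru$, the terms containing $\mathcal R$ satisfy (D.4).

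It remains to bound, in $L^2(dk\,dk')$, finitely many kernels

$$K(k,k')=\int\partial_t\zeta(z)\,S(z,k,k')\,e^{i\Theta}dz,\qquad\Theta=\varphi_\pm(z,k)+\varphi_{\pm'}(z,k').\tag{D.5}$$

Both $S$ and $\partial_tS$ are symbols of order zero in each of $k$ and $k'$. They are supported in $|k|,|k'|\ge1$ and carry the weight $\langle k/\Lambda\rangle^{-N}\langle k'/\Lambda\rangle^{-N}$. Fix a small $c_1>0$, and then take $\delta_0\ll c_1$. There are three cases.

**Case 1: $|k+k'|\ge c_1(|k|+|k'|)$.** Here $|\nabla_x\Theta|\gtrsim|k|+|k'|$. Integrating by parts $N+1$ times in $x$ gives

$$|K|\lesssim(|k|+|k'|)^{-N-1}\|\partial_t\zeta\|,$$

which has $L^2$ norm $\lesssim\|\partial_t\zeta\|$.

**Case 2: $|k+k'|<c_1(|k|+|k'|)$, equal signs.** The momenta are nearly opposite, and the group velocities are separated. Indeed, Euler's identity gives

$$\big|k\cdot[\nabla\tau_\pm^0(k)-\nabla\tau^0_\pm(-k)]\big|=\tau_+^0(k)-\tau_-^0(k)\gtrsim|k|,$$

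so $|\nabla\tau_\pm^0(k)-\nabla\tau_\pm^0(k')|\gtrsim1$ for small $c_1$.

Up to an error $O(\delta_0|z-z'|)$, the gradients of $\Theta(z)-\Theta(z')$ with respect to $k$ and $k'$ are

$$x-x'+(t-t')\nabla\tau^0_\pm(k)\quad\text{and}\quad x-x'+(t-t')\nabla\tau^0_\pm(k').$$

The full gradient therefore has length $\gtrsim|z-z'|$. On a dyadic region $|k|\asymp|k'|\asymp L$, the derivatives of order $l$ in $(k,k')$ are $O(|z-z'|L^{1-l})$.

Expand $\int|K|^2$ with a smooth non-negative cutoff that equals one on this region. Integrating by parts $N+2$ times in $(k,k')$ bounds it by a multiple of

$$\frac{L^{2N}}{\langle L/\Lambda\rangle^{4N}}\iint\frac{|\partial_t\zeta(z)|\,|\partial_t\zeta(z')|}{(1+L|z-z'|)^{N+2}}\,dz\,dz'\lesssim\frac{L^{N-1}}{\langle L/\Lambda\rangle^{4N}}\|\partial_t\zeta\|^2.$$

The sum over dyadic $L$ is $\lesssim\Lambda^{N-1}\|\partial_t\zeta\|^2$.

**Case 3: $|k+k'|<c_1(|k|+|k'|)$, opposite signs.** By symmetry we may take $\Theta=\varphi_+(z,k)-\varphi_+(z,-k')$. The eikonal equation gives $\partial_t\Theta=\mathbf w\cdot\nabla_x\Theta$. Here $\mathbf w$ is the average of $\nabla_k\tau_+$ along the segment joining $\nabla_x\varphi_+(z,k)$ and $\nabla_x\varphi_+(z,-k')$. The segment stays at distance $\gtrsim|k|$ from zero, so $\mathbf w$ and its spatial derivatives are bounded.

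Integrating by parts once in $t$ and once in $x$ gives

$$K=\int e^{i\Theta}\big[\nabla_x\cdot(\mathbf w\,\zeta S)-\zeta\,\partial_tS\big]dz.$$

We have $|\nabla_x\Theta|\gtrsim|k+k'|$, and all spatial derivatives of $\Theta$ are $O(|k+k'|)$. Another $N$ integrations in $x$ yield

$$|K|\lesssim\langle k+k'\rangle^{-N}\langle k/\Lambda\rangle^{-2N}\|\zeta\|.$$

The $L^2$ norm is $\lesssim\Lambda^{N/2}\|\zeta\|$. This completes the proof of (D.4).

### D.4 Sum over the interior

Fix a radius $\delta$. Take a smooth partition of unity $\theta_I$ in time, with $|\dot\theta_I|\lesssim\delta^{-1}$, on intervals $I$ of length $2\delta$ with bounded overlap. Only $O(\delta^{-1})$ of them meet the support of $\zeta$.

For a cell $Q=I\times B$ with central time $t_0$, define

$$J_Q(v,u)=\int\partial_t(\theta_I\theta_B\zeta^{\alpha\beta})\,\partial_\alpha\tilde v\,\partial_\beta\tilde u\,dz,$$

$$|u|_Q^2=\sum_{j=0}^N\lambda^{-2j}\int_{B^*}\big(|\partial\partial_t^j\tilde u|^2+|\partial_t^j\tilde u|^2\big)\big|_{t_0}\,dx,$$

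and define $|v|_Q$ in the same way. The part of $J$ not yet estimated is the sum of the $J_Q$ over all radii and cells. Put

$$Z_I=\|\rho\|_{L^2(I;\mathcal C^{N+1})}+\lambda\|\zeta\|_{L^2(I;\mathcal C^{N+1})}.$$

With respect to the seminorms $|\cdot|_Q$, the local energy inequality gives $\|J_Q\|_{\rm op}\lesssim\delta^{1/2}Z_I$. We claim that

$$\|J_Q\|_{\rm HS}\lesssim(\lambda\delta)^{(N-1)/2}\delta^{1/2}Z_I\log\lambda.\tag{D.6}$$

We may assume that $\tilde u(t_0)$ and $\tilde v(t_0)$ have zero mean on $B^*$. This removes at most one row and one column of the matrix of $J_Q$, and these are controlled by the operator norm.

Rescale space and time by $\delta$ about the centre of $Q$. Multiply the solutions by $\delta^{N/2-1}$, which preserves the spatial $L^2$ norms of their gradients. Set $\Lambda=\lambda\delta\ge1$. Between the radii $R_0$ and $2R_0$, interpolate $\tilde G$ to its value at the centre and the potential to zero.

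The resulting coefficients satisfy (D.2). In particular, (14) bounds the integral in (D.2) by a multiple of

$$\delta\int_I\|\partial_t^2\tilde{\mathbf G}\|\,dt\lesssim\delta^{3/2}\nu^{1/2}\le\Lambda^{1/2}.$$

At the central time, the rescaled solution $u'$ satisfies

$$\|\partial_t^ju'\|_{H^l(B_{2R_0})}\lesssim\Lambda^{j+l-1}|u|_Q,\qquad1\le j+l\le N+1.\tag{D.7}$$

For $l\le1$ this holds on $B_{3R_0}$, by the definition of the seminorm and Poincaré's inequality. For $l\ge2$, regard the equation differentiated $j$ times as an elliptic equation for $\partial_t^ju'$. Its right side in $H^{l-2}$ involves $\partial_t^{j+2}u'$ in $H^{l-2}$ and $\partial_t^{j+1}u'$ in $H^{l-1}$. In the remaining terms $u'$ carries fewer derivatives, and each time derivative on a coefficient costs at most $\Lambda$. Interior elliptic regularity on nested balls proves (D.7), by induction on $l$ and then on $j$.

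Cut off the data between $R_0$ and $2R_0$. By (D.7), their norm (D.3) is $\lesssim|u|_Q$. By finite propagation speed, the model solution with these data agrees with $u'$ on the rescaled cell. The same holds for $v$. The bracket in (D.4), evaluated on the rescaled $\theta_I\theta_B\zeta$, is $\lesssim\delta^{1/2}Z_I$. This proves (D.6).

For fixed $I$, bounded overlap and (15) give $\sum_B|u|_Q^2\lesssim\|u\|^2$, and likewise for $v$. Hence $\sum_BJ_Q$ is the pullback of the direct sum of the $J_Q$ under bounded maps, and

$$\Big\|\sum_BJ_Q\Big\|_{\rm HS}\lesssim\Big(\sum_B\|J_Q\|_{\rm HS}^2\Big)^{1/2}\lesssim\delta^{-d/2}(\lambda\delta)^{(N-1)/2}\delta^{1/2}Z_I\log\lambda.$$

By the Cauchy-Schwarz inequality and (13), $\sum_I\delta^{1/2}Z_I\lesssim\lambda\nu^{-r-1}$. The cells of radius $\delta$ therefore contribute at most a multiple of

$$(\lambda\delta)^{(N-1-d)/2}\,\lambda^{d/2+1}\nu^{-r-1}\log\lambda.$$

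The first factor is at most one, since $\lambda\delta\ge1$ and $d\ge N-1$. There are $O(\log\lambda)$ radii. Together with Subsects. D.1 and D.2, this proves property III. ∎
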